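\documentclass[prd,twocolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\mathcal{R}}
\newcommand{\Ob}{\bar\Omega}

\begin{document}

\title{Curvature and the fate of circular orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The evolution of a circular orbit that loses energy has been classified in spacetimes that are circular and have an equator. We remove both assumptions and show that a sequence of stable circular orbits has four possible endings. We then show that the Ricci tensor selects among them. Wherever $R_{\mu\nu}u^\mu u^\nu\leq0$, and in particular in any vacuum region, the orbital frequency must grow as energy is lost, faster than an explicit minimal rate. This bound is optimal, and it admits a converse. Backward chirps, turnarounds and freezing on a static ring therefore require Ricci curvature at the position of the body, and a sequence that stays in vacuum can only end by losing its stability. Finally, for an arbitrary weak local force that respects the symmetries, we prove that the body does follow the sequence, and that it plunges from a generic marginally stable orbit.
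\end{abstract}
\maketitle

\section*{Introduction}

In a metric theory of gravity, a small body left to itself follows a geodesic. Real bodies also radiate and rub against their environment, so that they drift slowly from one geodesic to the next. Around a stationary and axisymmetric object, the simplest drift runs along a sequence of circular orbits. The sequence is fixed by the metric, and the dissipation only sets the pace. One can therefore hope to tell where it leads without choosing a theory of gravity.

A good deal is known when the spacetime is circular and symmetric under reflection about an equator. The arrangement of stable and unstable orbits around light rings was described in Ref.~\cite{DHR}. Leh\'ebel and Cardoso~\cite{LC} related the radial derivative of the energy to radial stability. They concluded that a body which loses energy either plunges or comes to rest, for instance on a static ring~\cite{CKK}. Mariano and Herdeiro~\cite{MH} then found that an inspiral can turn into an outspiral, which may end on a stable light ring. Before this turnaround the orbital frequency starts to decrease. Such backward chirps had been found earlier around black holes with scalar hair~\cite{CDY}. Static orbits have also been related to the energy conditions, in spherical symmetry~\cite{Song}.

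Three questions remain. First, what survives without circularity and without an equator? In that case~\cite{BM} the circular orbits generally leave the plane~\cite{DM,CY}, and radial and vertical perturbations mix. Second, what decides between the possible endings? Could a suitable set of multipole moments, or a distant ring of matter, produce a backward chirp or stop an inspiral in empty space? Third, Refs.~\cite{LC,MH} take for granted that the orbit stays circular. Can this be proved, along with the plunge?

We begin by reducing the geodesic equation in a general stationary and axisymmetric spacetime. We next extend the relation of Ref.~\cite{LC} and classify the endings. We then derive our main result, the chirp bound~\eqref{eq:chirp}, together with its consequences and its converse. After a look at spacetimes without frame dragging, we return to the exact equations of motion and answer the third question.

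\section*{Framework}

We consider a smooth four-dimensional spacetime $\mathbb{R}\times\Sigma$ with two commuting Killing vectors. The vector $\xi=\partial_t$ translates the first factor. The vector $\psi=\partial_\varphi$ rotates $\Sigma$ and is spacelike away from the axis. No field equation is imposed. The scalar products of $\xi$ and $\psi$ form a matrix $G_{ab}$, with $a,b\in\{t,\varphi\}$, which we write as
\begin{gather}
g_{tt}=-N^2+r^2\omega^2,\quad g_{t\varphi}=-r^2\omega,\quad g_{\varphi\varphi}=r^2,\nonumber\\
B\equiv-\det G=N^2r^2.
\end{gather}
The axis is assumed regular: in suitable local Cartesian coordinates, $\psi$ is an ordinary rotation and $r$ is comparable to the distance to the axis. Near the axis, a smooth invariant function is then a smooth function of $r^2$ and of a coordinate $Z$ along the axis~\cite{Whitney}. Since $g_{t\varphi}$ vanishes at $r=0$, this applies to $\omega$ and $N^2$. We work in a connected component $\mathcal D\subset\Sigma$ of the set $N^2>0$, where the timelike vector $\xi+\omega\psi$ defines the future.

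Away from the axis, the metric takes the local form~\cite{Geroch}
\begin{equation}
\dd s^2=G_{ab}\,\theta^a\theta^b+h_{ij}\,\dd x^i\dd x^j ,
\end{equation}
with $\theta^t=\dd t+A^t_i\dd x^i$ and $\theta^\varphi=\dd\varphi+A^\varphi_i\dd x^i$. All coefficients depend on the two meridional coordinates $x^i$ only. The metric $h$ is positive definite, and we use it for norms, traces and determinants of meridional tensors. If $\varepsilon$ is its area form, then $\dd\theta^a=f^a\varepsilon$ for some functions $f^a$. Circularity would mean $f^a=0$.

A timelike geodesic with four-velocity $u$ conserves $p_a=(-E,L)$, where $E$ and $L$ are the energy and angular momentum per unit mass. Hamilton's equations give
\begin{equation}
\frac{\mathrm{D}\dot x_i}{\dd\tau}=-\frac12\partial_iV+b\,\varepsilon_{ij}\dot x^j,\qquad |\dot x|^2=-V,
\label{eq:eom}
\end{equation}
where $\tau$ is proper time, $\mathrm D$ is the covariant derivative of $h$, and
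\begin{equation}
V(x,E,L)=1+G^{ab}p_ap_b,\qquad b=p_af^a .
\end{equation}
The potential $V$ is that of Ref.~\cite{LC}. Non-circularity adds the magnetic-like field $b$.

A circular orbit is a solution of $V=\partial_iV=0$. Its four-velocity is $u=(\xi+\Omega\psi)/z$, where $\Omega$ is the orbital frequency and $z=E-\Omega L>0$ is the redshift factor. In terms of $\Ob\equiv\Omega-\omega$,
\begin{equation}
L=\frac{r^2\Ob}{z},\qquad z^2=N^2-r^2\Ob^2=\frac{N^2}{1+L^2/r^2}.
\label{eq:kin}
\end{equation}
The condition $\partial_iV=0$ is equivalent to $u^au^b\partial_iG_{ab}=0$, that is
\begin{equation}
\dd(N^2)=\Ob^2\,\dd(r^2)-2r^2\Ob\,\dd\omega .
\label{eq:circ}
\end{equation}

Let $H_{ij}\equiv\frac12\partial_i\partial_jV$. By Eq.~\eqref{eq:eom}, perturbations proportional to $e^{i\nu\tau}$ obey
\begin{equation}
\nu^4-(\tr H+b^2)\,\nu^2+\det H=0 .
\label{eq:disp}
\end{equation}
We call an orbit \emph{stable} if $H$ is positive definite, so that it minimizes the energy locally at fixed $L$. We call it \emph{marginally stable} if $H\geq0$ and $\det H=0$. On an equator, $H>0$ is the usual requirement of radial and vertical stability.

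\section*{Stationary and axisymmetric spacetimes}

On a circular orbit, the unit covector of the Killing plane that annihilates $u$ is $e_a=(\sqrt B/z)(-\Omega,1)$. The covector $u^b\partial_iG_{ab}$ also annihilates $u$, so that
\begin{equation}
u^b\partial_iG_{ab}=2w_ie_a,\qquad
w_i=\frac{\partial_ig_{t\varphi}+\Omega\,\partial_ig_{\varphi\varphi}}{2\sqrt B}.
\label{eq:w}
\end{equation}
Differentiating $G^{-1}$ twice, we find
\begin{equation}
H_{ij}=K_{ij}+4w_iw_j,\quad K_{ij}\equiv-\tfrac12u^au^b\partial_i\partial_jG_{ab}.
\label{eq:HK}
\end{equation}

Consider now a smooth family of circular orbits, and let a prime denote the derivative along it. The derivative of $V=0$ is $u^ap_a'=0$. This is the familiar law $E'=\Omega L'$, and it implies $p_a'=(zL'/\sqrt B)\,e_a$. Inserting this in the derivative of $\partial_iV=0$, and using Eq.~\eqref{eq:w}, we obtain
\begin{equation}
E'=\Omega L',\qquad H_{ij}\,x'^j=\frac{2z}{\sqrt B}\,L'\,w_i .
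\label{eq:master}
\end{equation}
Next, the derivative of $u^a=G^{ab}p_b$ is $u'^a=(zL'/\sqrt B-2w_ix'^i)\,e^a$. On the other hand, $u^a=(1,\Omega)/z$ gives $e_au'^a=\sqrt B\,\Omega'/z^2$. Therefore
\begin{equation}
\Omega'=\frac{z^3}{B}L'-\frac{2z^2}{\sqrt B}\,w_ix'^i .
\label{eq:Omegaprime}
\end{equation}

If $H$ is invertible, so is the Jacobian of $(\partial_iV,V)$ with respect to $(x,E)$, because $\partial_iV=0$ and $\partial_EV=-2/z$. The orbit then belongs to a locally unique family parametrized by $L$, along which
\begin{align}
\frac{\dd x}{\dd L}&=\frac{2z}{\sqrt B}\,H^{-1}w,
\label{eq:dxdL}\\
\chi\equiv\frac{B}{z^3}\frac{\dd\Omega}{\dd L}&=1-4\,w\cdot H^{-1}w .
\label{eq:chi}
\end{align}

Equation~\eqref{eq:master} extends the central relation of Ref.~\cite{LC}. To see this, take an equatorial family parametrized by a radial coordinate. The radial component of $w$ is $\pm\sqrt{C/4B}$, with $C=g_{t\varphi}'^2-g_{tt}'g_{\varphi\varphi}'$, and we recover $E'=\pm\Omega BV''/(2z\sqrt C)$ \cite{LC,CDY,MH}. In general, Eq.~\eqref{eq:dxdL} shows that a stable orbit which loses energy moves so that $\Omega\,w_i\,\delta x^i\leq0$. The covector $\Omega w$ thus takes over the role of the outward direction. The turnaround of Ref.~\cite{MH} is a zero of $w$, at which the family is perfectly smooth in $L$.

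Let us follow the orbit to the end. We start from a stable orbit with $L=L_0$, $E<1$ and $\Omega\neq0$, such as a distant Keplerian orbit, and we orient $\varphi$ so that $\Omega>0$. Losing energy then means losing angular momentum. By \emph{the sequence} we mean the maximal smooth family of circular orbits in $\mathcal D$, with $L\in(L_*,L_0]$, on which $H>0$ and $\Omega>0$.

We make two global assumptions. The first is that the closure of $\mathcal D$ is the union of a compact set and an asymptotically flat end. There, at distance $d$, the metric and its first derivatives differ from their Minkowski values by $O(1/d)$ and $O(1/d^2)$. The second is that $\dd(N^2)\neq0$ on the boundary of $\mathcal D$, if there is one. This holds on a non-degenerate Killing horizon, in coordinates that are regular across it. Both assumptions serve only to keep the sequence in a compact subset of $\mathcal D$.

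\emph{As $L$ decreases to $L_*$, exactly one of the following occurs.}

(i) \emph{$L_*$ is finite, and the sequence accumulates at a marginally stable orbit.}

(ii) \emph{$L_*$ is finite, and the sequence converges to a stable static ring. There $\Omega=0$, $\partial_ig_{tt}=0$, and the Hessian of $-g_{tt}$ is non-negative.}

(iii) \emph{$L_*=0$ and $r\to0$. Every accumulation point is a critical point of $g_{tt}$ on the axis, where a body can stay at rest.}

(iv) \emph{$L_*=-\infty$ and $z\to0$. Every accumulation point is a light ring with $g_{tt}\geq0$, hence inside an ergoregion or at a zero of $g_{tt}$.}

We first prove compactness. On a distant circular orbit of coordinate radius $\varpi\leq d$, the geodesic equation gives $\Omega^2\varpi=O(1/d^2)$. The speed $\Omega\varpi$ therefore tends to zero, and $E\to1$ as $d\to\infty$. Since $E$ starts below $1$ and decreases, the sequence stays in a compact part of the closure of $\mathcal D$.

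There, $\Ob$ is bounded. Away from the axis this follows from $r|\Ob|<N$. Near the axis, in the coordinates $(r^2,Z)$, it follows from the first component of Eq.~\eqref{eq:circ},
\begin{equation}
\Ob^2-2r^2\frac{\partial\omega}{\partial(r^2)}\,\Ob=\frac{\partial(N^2)}{\partial(r^2)},
\end{equation}
which has bounded coefficients. In any smooth norm on $\Sigma$ we have $\dd(r^2)=O(r)$. Equation~\eqref{eq:circ} then gives
\begin{equation}
\dd(N^2)=O(r|\Ob|)=O(N).
\label{eq:dN}
\end{equation}
Hence the sequence cannot approach the boundary of $\mathcal D$, where $N=0$ and $\dd(N^2)\neq0$. The pair $(x,\Omega)$ thus stays in a compact set on which $N>0$.

Suppose that $L_*=-\infty$. By Eq.~\eqref{eq:kin}, $z\to0$, and $r\Ob=-N$ at any accumulation point. Such a point is off the axis, because $\Ob$ is bounded. The vector $\xi+\Omega\psi$ is null there and satisfies Eq.~\eqref{eq:circ}, so that it is tangent to a light ring. Finally, $\Omega\geq0$ gives $r\omega\geq N$, and so $g_{tt}\geq0$. This is case (iv).

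Suppose next that $L_*$ is finite, and that some accumulation point lies off the axis. By Eq.~\eqref{eq:kin} it has $z>0$, so it is a timelike circular orbit with $H\geq0$ and $\Omega\geq0$. If $\det H=0$, we are in case (i). Otherwise a locally unique family passes through this orbit. The sequence meets this family, and by uniqueness coincides with it near $L_*$. Maximality then forces $\Omega=0$ at $L_*$, which gives $\partial_ig_{tt}=0$. It also forces $\chi\geq0$ there, since $\Omega>0$ for $L>L_*$. By Eq.~\eqref{eq:chi} and the Cauchy--Schwarz inequality, $4(w\cdot n)^2\leq n\cdot Hn$ for every vector $n$. Hence $K\geq0$, and we are in case (ii).

In the remaining case, $L_*$ is finite and $r\to0$. As $\Ob$ is bounded, Eq.~\eqref{eq:kin} gives $z/N\to1$ and $L\to0$. Equation~\eqref{eq:dN} gives $\dd(N^2)\to0$, hence $\dd g_{tt}\to0$. This is case (iii), and the proof is complete.

Case (i) is that of a non-extremal Kerr black hole, and case (iii) that of a body sinking to the center of a star. Cases (ii) and (iv) correspond to the endings found around spinning boson stars in Ref.~\cite{MH}.

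\section*{Vacuum spacetimes}

We now bring in the curvature, through $\Ric\equiv R_{\mu\nu}u^\mu u^\nu$. Fix a circular orbit, and let $k=u^a\partial_a$ with the coefficients $u^a$ frozen at their values on this orbit. As $k$ is a Killing vector,
\begin{equation}
\tfrac12\Box(k^\mu k_\mu)=\nabla_\mu k_\nu\nabla^\mu k^\nu-R_{\mu\nu}k^\mu k^\nu .
\end{equation}
On the orbit, the gradient of $k^\mu k_\mu=G_{ab}u^au^b$ vanishes and $g^{ij}=h^{ij}$, so the left-hand side equals $-\tr K$. By Eq.~\eqref{eq:w}, the exterior derivative of the one-form $k=G_{ab}u^b\theta^a$ is there
\begin{equation}
\dd k=2\,w\wedge e+b\,\varepsilon ,
\end{equation}
with $e=e_a\theta^a$. The two terms are orthogonal, and $\nabla_\mu k_\nu=\frac12(\dd k)_{\mu\nu}$. Thus $\nabla_\mu k_\nu\nabla^\mu k^\nu=2|w|^2+b^2/2$. Together with Eq.~\eqref{eq:HK}, this yields
\begin{equation}
\tr H=\Ric+2|w|^2-\tfrac12b^2 .
\label{eq:trace}
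\end{equation}
Sum rules of this type are known for equatorial orbits, in static~\cite{VKA} and in circular~\cite{Delgado} spacetimes. Their null counterpart is used in the study of light rings~\cite{CBH,Shipley}.

The key step is to combine Eqs.~\eqref{eq:trace} and \eqref{eq:chi}, in which the same vector $w$ appears. On a stable orbit, each eigenvalue of $H$ is strictly smaller than the trace. If $w\neq0$, it follows that $1-\chi>4|w|^2/\tr H$. Solving for $\tr H$ and using Eq.~\eqref{eq:trace}, we find
\begin{equation}
\Ric>\frac{b^2}{2}+2|w|^2\,\frac{1+\chi}{1-\chi}.
\label{eq:matter}
\end{equation}
If $w=0$, then $\chi=1$ and $\Ric=\tr H+b^2/2>0$. In either case, $\chi\geq-1$ requires $\Ric>0$. We have proved the following.

\emph{In any stationary and axisymmetric spacetime, every stable circular orbit on which $R_{\mu\nu}u^\mu u^\nu\leq0$ has $w\neq0$ and satisfies}
\begin{equation}
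\frac{\dd\Omega}{\dd L}<-\frac{(E-\Omega L)^3}{g_{t\varphi}^2-g_{tt}g_{\varphi\varphi}} .
\label{eq:chirp}
\end{equation}
Since $\dd(\Omega^2)/\dd E=2\,\dd\Omega/\dd L$, the frequency $|\Omega|$ rises whenever the body loses energy.

This statement is local, and does not use our global assumptions. It holds in every Ricci-flat region, whatever matter or singularities lie elsewhere, and also with a positive cosmological constant. As a check, the Schwarzschild metric has $\chi=-3(r-2M)/(r-6M)$, which is below $-1$ for all $r>6M$.

Read in the other direction, Eq.~\eqref{eq:matter} locates the cause of the unusual evolutions. A stable orbit whose frequency stalls or decreases has $\chi\geq0$, and so $\Ric>2|w|^2$. In general relativity without a cosmological constant, \emph{the body must then be moving through matter}. In the Newtonian limit $|w|^2=\Omega^2$, and the local density must exceed $\Omega^2/2\pi$ in geometric units. The conclusion $\Ric>0$ applies in particular to the turnaround of Ref.~\cite{MH}, where $\chi=1$, and to the static ring of case (ii).

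We can now return to the classification. \emph{If $\Ric\leq0$ along the sequence, cases (ii) and (iv) cannot occur, and the sequence ends by losing its stability: the smallest eigenvalue of $H$ has lower limit zero as $L\to L_*$.}

Indeed, $\Omega$ increases as $L$ decreases, which rules out case (ii). Moreover $\dd z/\dd L=-L\,\dd\Omega/\dd L$ is negative for $L<0$. Hence $z$ cannot tend to zero as $L\to-\infty$, which rules out case (iv). In case (i) there is nothing to prove. In case (iii), $L$ and $\Ob$ are positive, and Eqs.~\eqref{eq:kin} and \eqref{eq:chirp} give
\begin{equation}
-\frac{\dd\Omega}{\dd L}>\frac{z^2}{N^2}\,\frac{\Ob}{L}.
\end{equation}
Since $\Omega$ is bounded and $z/N\to1$, the integral $\int\Ob\,\dd L/L$ converges at $L=0$. Thus $\Ob\to0$ along a subsequence. Along it, $w=(2\Ob\,\dd r-r\,\dd\omega)/2N$ tends to zero, and so does $H$, because $0<\tr H\leq2|w|^2$. In vacuum, the axis can only be reached in this doubly degenerate way.

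Could the vacuum equations imply more than Eq.~\eqref{eq:chirp}? Locally, and as far as $E$ and $B$ are concerned, they do not.

\emph{Let $E(L)$ and $\rho(L)$ be real-analytic on a compact interval, with $\rho'\neq0$, $z\equiv E-LE'>0$ and $\rho>z|L|$. If $E''<-z^3/\rho^2$, there is a Ricci-flat metric, defined near an equatorial annulus, which has stable circular orbits with energy $E(L)$ and with $B=\rho(L)^2$.}

The conditions $z>0$ and $\rho>z|L|$ are necessary in any metric, by Eq.~\eqref{eq:kin}. For the proof we use the standard form of the vacuum equations~\cite{BW}. The metric
\begin{equation}
\begin{split}
\dd s^2={}&-N^2\dd t^2+\frac{\rho^2}{N^2}(\dd\varphi-\omega\,\dd t)^2\\
&+e^{2\mu}(\dd\rho^2+\dd\zeta^2)
\end{split}
\end{equation}
is Ricci-flat, with $\mu$ given by a quadrature, provided that
\begin{equation}
\nabla^2\ln N=\frac{\rho^2|\nabla\omega|^2}{2N^4},\qquad
\nabla\cdot\left(\frac{\rho^2\nabla\omega}{N^4}\right)=0.
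\label{eq:vac}
\end{equation}
Here $\nabla$ refers to flat space in cylindrical coordinates. On the plane $\zeta=0$, at radius $\rho(L)$, we set $\ell=\xi+E'\psi$ and prescribe
\begin{gather}
G(\ell,\ell)=-z^2,\qquad G(\ell,\psi)=zL,\nonumber\\
G(\psi,\psi)=\rho^2/z^2-L^2 .
\label{eq:data}
\end{gather}
Then $\det G=-\rho^2$ and $g_{\varphi\varphi}>0$, so this defines analytic values of $N$ and $\omega$. We take their $\zeta$ derivatives to vanish. The Cauchy--Kovalevskaya theorem gives a solution of Eq.~\eqref{eq:vac} near the annulus. It is even in $\zeta$ by uniqueness, and so is $\mu$.

Differentiate the first of Eqs.~\eqref{eq:data} with respect to $L$. Since $z'=-LE''$, we get
\begin{equation}
\rho'\,(\partial_\rho G)(\ell,\ell)+2zLE''=2zLE''.
\end{equation}
Hence $\ell/z$ is tangent to a circular geodesic, with angular momentum $L$ and energy $z+LE'=E$. By reflection symmetry, $w$ is radial and $H$ is diagonal, with radial and vertical eigenvalues $H_1$ and $H_2$. The hypothesis on $E''$ and Eq.~\eqref{eq:Omegaprime} give $w\cdot x'>z/\sqrt B$. Equation~\eqref{eq:master} gives $H_1\,w\cdot x'=2z|w|^2/\sqrt B$. Therefore $0<H_1<2|w|^2$, and Eq.~\eqref{eq:trace} gives $H_2=2|w|^2-H_1>0$. The orbits are stable, as claimed.

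In particular, $\chi$ takes every value below $-1$ in some vacuum metric, so the constant in Eq.~\eqref{eq:chirp} is optimal. Also, $\rho'$ may have either sign and any size, so that a stable vacuum orbit can expand as it loses energy. Its frequency must rise all the same.

\section*{Spacetimes without frame dragging}

The results take a simple form when $g_{t\varphi}=0$, which includes all static and axisymmetric spacetimes. Case (iv) is then impossible, because $g_{tt}=-N^2<0$. Equations~\eqref{eq:circ} and \eqref{eq:w} give $\dd(N^2)=2\sqrt B\,\Omega\,w$. Along the sequence, we therefore have
\begin{equation}
\frac{\dd(N^2)}{\dd E}=4z\;w\cdot H^{-1}w\geq0 .
\end{equation}
The body can only descend the generalized Newtonian potential. This extends the spherically symmetric result of Ref.~\cite{LC}.

The speed measured by static observers is given by $v^2=\Omega L/E$, and $B=z^2EL/\Omega$. It follows that
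\begin{equation}
\frac{\dd\ln v^2}{\dd\ln L}=(1-v^2)(1+\chi).
\end{equation}
Here the chirp bound says precisely that friction makes an orbiting body go faster. This well-known property of Kepler orbits thus holds for every stable circular orbit in a static and axisymmetric vacuum, however strong the field.

This class of metrics also shows what circularity was hiding. If $b\neq0$, a maximum of $V$ can be gyroscopically stabilized, a classical effect in mechanics~\cite{KM}. With $\Ric\geq0$, this always happens. Indeed, if $H$ is negative definite, Eq.~\eqref{eq:trace} gives $b^2\geq2|\tr H|$. Then $\tr H+b^2\geq|\tr H|\geq2\sqrt{\det H}$, and all roots of Eq.~\eqref{eq:disp} are real. They are also real if $H>0$, whereas $\det H<0$ gives a growing mode. \emph{Under the strong energy condition, an orbit with $\det H\neq0$ is free of exponentially growing modes if and only if $\det H>0$.}

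For an example, take
\begin{equation}
\dd s^2=-N^2(\dd t+\kappa r\,\dd\zeta)^2+r^2\dd\varphi^2+\dd r^2+\dd\zeta^2,
\end{equation}
with $N^2=1-r^{-3}-\zeta^2$. For $r^3>5/2$ there are circular orbits at $\zeta=0$, with $L^2=3r^2/(2r^3-5)$. This function decreases with $r$, so $H_{rr}<0$ by Eq.~\eqref{eq:master}. Also $H_{r\zeta}=0$ and $H_{\zeta\zeta}=-1/z^2$. Neither $H$ nor $w$ depends on $\kappa$, while $b^2=\kappa^2E^2$. On any compact range of radii, a large $\kappa$ therefore gives $\Ric>0$ and real frequencies. These orbits have no growing mode, and yet their energy \emph{decreases} as they climb the Newtonian potential. They are not energy minima, so dissipation may destabilize them. A stable sequence cannot reach them without first meeting $\det H=0$.

\section*{Adiabatic evolution and plunge}

It remains to show that an actual body follows the sequence. In the Kerr metric, the preservation of circular orbits was studied in Refs.~\cite{KO,Ryan}, and the transition to plunge in Refs.~\cite{OT,RBKJ}. We give estimates that hold in any of our spacetimes.

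Let the body feel a four-force proportional to a small parameter $q$. We only assume that the force is a smooth function of position and velocity, invariant under both isometries. With $X=(x,\dot x)$, the equations of motion read
\begin{equation}
\dot X=W(X,L)+qF(X,L),\qquad \dot L=qT(X,L).
\end{equation}
The geodesic vector field $W$ conserves the energy
\begin{equation}
\mathcal E(X,L)=\omega L+N\sqrt{1+L^2/r^2+|\dot x|^2}.
\end{equation}
Let $X_c(L)$ denote the orbits of the sequence, and let $F_c$ and $T_c$ be the values of $F$ and $T$ on them. We introduce the slow time $s=q\tau$, and the solution $\bar L(s)$ of $\dd\bar L/\dd s=T_c(\bar L)$. Dissipation means $T_c<0$.

\emph{Suppose that $\bar L(s)$ stays in the sequence for $0\leq s\leq s_1$. A body that starts within $O(q)$ of the circular orbit $\bar L(0)$ remains within $O(q)$ of the circular orbit $\bar L(s)$ on this whole interval.}

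By subdividing the interval, we may work in a single chart. The matrix $A=\partial_XW(X_c,L)$ is invertible, since $\det H\neq0$. We define $X_1(L)$ by $AX_1=T_cX_c'-F_c$, and we set $Y=X-qX_1(L)$ and $D=|Y-X_c(L)|$. A Taylor expansion gives
\begin{equation}
\dot Y=W(Y,L)+qT_cX_c'+O(qD+q^2).
\end{equation}
The function $Q=\mathcal E(Y,L)-E(L)$ has the quadratic part $\frac z2(\delta x\cdot H\delta x+|\delta\dot x|^2)$ in $Y-X_c$. It is therefore comparable to $D^2$ while $D$ is small. Its first derivatives are $O(D)$, and $W$ leaves it unchanged. Hence
\begin{equation}
\dot Q=qT_c\left[X_c'\cdot\partial_YQ+\partial_LQ\right]+O(qD^2+q^2D).
\end{equation}
The bracket is the $L$ derivative of $Q$ at fixed $Y-X_c(L)$, and so it is $O(D^2)$. Thus $\dd Q/\dd s=O(Q+q^2)$. Gr\"onwall's inequality gives $D=O(q)$. Then $\dd L/\dd s=T_c(L)+O(q)$, and $L=\bar L+O(q)$. For small $q$, these bounds keep the body in the neighborhood where they were derived, which proves the claim.

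Suppose now that the sequence converges to a marginally stable orbit, labeled by a star, on which $T<0$. It gets there at a finite slow time $s_*$. We call this orbit \emph{generic} if the kernel of $H$ is spanned by a single vector $n$, with $w\cdot n\neq0$ and $n^in^jn^k\partial_i\partial_j\partial_kV\neq0$.

\emph{A generic marginally stable orbit has a neighborhood in $X$, independent of $q$, which the body leaves at a slow time that tends to $s_*$ as $q\to0$. It leaves on the side opposite to the stable orbits.}

By the splitting lemma~\cite{AGV}, there are coordinates $(x_1,x_2)$ centered on the orbit in which $V(x,E_*,L_*)=x_1^3+x_2^2$. We define
\begin{equation}
\delta=L_*-L,\qquad J=\mathcal E-E_*+\Omega_*\delta ,
\end{equation}
and $|X|^2=x_1^2+x_2^2+|\dot x|^2$. On the marginal orbit, the derivative of $V$ with respect to $\delta$ at fixed $J$ vanishes, and its gradient is $4zw_i/\sqrt B$. This is the computation that led to Eq.~\eqref{eq:master}. For $|X|\leq\eta$ and $|\delta|\leq\eta$, we therefore have
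\begin{align}
|\dot x|^2+x_2^2&=-x_1^3+O(|J|+\eta|\delta|),
\label{eq:shell}\\
\partial_1V&=3x_1^2+a\delta+O(|J|+\eta|\delta|),
\label{eq:force}
\end{align}
with a constant $a\neq0$. The orbits of the sequence have $\delta<0$, $J=o(\delta)$ and $\partial_1V=0$, so that $a>0$. They have $x_1^2\simeq a|\delta|/3$, and $x_1>0$ since they are stable.

Consider the momentum $P=h_{1j}\dot x^j-(b\,\varepsilon_{12})_*\,x_2$. By Eqs.~\eqref{eq:eom} and \eqref{eq:force},
\begin{equation}
\begin{split}
\dot P={}&-\tfrac32x_1^2-\tfrac12a\delta\\
&+O\left(|\dot x|^2+|x||\dot x|+|J|+\eta|\delta|+q\right).
\end{split}
\end{equation}
The first two error terms are at most $x_1^2/4$ plus a multiple of $|\dot x|^2+x_2^2$, which Eq.~\eqref{eq:shell} controls. Fixing $\eta$ small enough, we obtain
\begin{equation}
\dot P\leq-|X|^2-\tfrac12a\delta+\tfrac14a|\delta|+c_1(|J|+q).
\label{eq:P}
\end{equation}
Here and below, the $c_i$ are positive constants. We also take $\eta$ so small that $\dd\delta/\dd s=-T\geq c_2$ in this region. The function $J(X,L)$ is conserved by $W$ and has a critical point on the marginal orbit. Hence $\dd J/\dd s=O(|X|+|\delta|)$.

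Choose a small $\Delta>0$, and let $s_0=s_*-\Delta^2$. By the previous result, for $q$ small enough the body has $|X|<\eta$, $\delta=O(\Delta^2)$ and $J=O(\Delta^2)$ at $s_0$. Suppose that $|X|\leq\eta$ until $s_0+\Delta$, and let $I$ be the integral of $|X|^2\,\dd s$ over this interval. On it, $\delta=O(\Delta)$ and
\begin{equation}
\delta\geq c_2(s-s_0)-c_3\Delta^2,\quad |J|\leq c_4\big(\Delta^2+\sqrt{\Delta I}\big),
\end{equation}
by the Cauchy--Schwarz inequality. The integral of $\dot P\,\dd s=q\,\dd P$ is $O(q)$, because $P$ is bounded. Integrating Eq.~\eqref{eq:P} thus gives
\begin{equation}
\begin{split}
I+c_5\Delta^2&\leq c_6\big(q+\Delta^3+\Delta^{3/2}\sqrt I\big)\\
&\leq I+c_7(q+\Delta^3),
\end{split}
\end{equation}
with constants independent of $\Delta$ and $q$. This is impossible if $\Delta$ is small and $q\leq\Delta^3$. The body therefore reaches $|X|=\eta$ between $s_*-\Delta^2$ and $s_*+\Delta$. At that moment $J$ and $\delta$ are $O(\Delta)$, so Eq.~\eqref{eq:shell} requires $x_1<0$. As $\Delta$ is arbitrarily small, the claim follows.

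\section*{Conclusions}

Neither circularity nor an equator is needed to determine the fate of a stable circular orbit. Equation~\eqref{eq:master} governs its drift in any stationary and axisymmetric spacetime, and leaves four possible endings. The Ricci tensor along the path restricts the choice. Where $R_{\mu\nu}u^\mu u^\nu\leq0$, the frequency rises faster than the optimal rate~\eqref{eq:chirp}, and the sequence goes on until it loses its stability. A backward chirp from a test body that is losing energy on a stable circular orbit would therefore reveal Ricci curvature at the orbit itself. No choice of vacuum multipole moments can imitate it.

These results have limits. The chirp bound concerns structureless test bodies, and it needs stability in both meridional directions. The vacuum metrics of the converse are local, and we do not claim that they have asymptotically flat extensions. The dynamical estimates do not cover forces with memory. Finally, the plunge is proved at generic marginal orbits only. When an equatorial orbit loses its vertical stability first, $w\cdot n=0$, and the body may instead continue along circular orbits off the equator.

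\end{document}
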